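\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\G}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zc}{\mathbb Z^{\#}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
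\newtheorem{cor}[theorem]{Corollary}

\title{Weak convergence of empirical copula processes\\ indexed by Donsker classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical checkerboard copula process is shown to converge weakly over \emph{every} uniformly bounded Donsker class, provided the copula density has weak first derivatives satisfying a weighted integrability condition. Among non-degenerate copulas this condition is also necessary. The convergence extends to the ordinary empirical copula whenever rounding to the grid is harmless, and it yields central limit theorems on non-rectangular sets. For an arbitrary copula, Lipschitz Donsker classes need to be differentiable only on the singular part of the copula.

\medskip
\noindent Running title: Empirical copula processes on Donsker classes

\medskip
\noindent MSC2020 Subject classification: Primary 60F17; secondary 62G20, 62G30, 62H05.
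\end{abstract}

\section{Introduction}

Let $\mathbf X_1,\ldots,\mathbf X_n$ be i.i.d.\ vectors in $\RR^d$, $d\ge2$, with continuous marginals $F_1,\ldots,F_d$ and copula $C$. Write $R_{ik}$ for the rank of $X_{ik}$ among $X_{1k},\ldots,X_{nk}$. The empirical copula $\bar\CC_n$ puts mass $1/n$ at each point $\bR_i/n=(R_{i1},\ldots,R_{id})/n$. The process $\sqrt n(\bar\CC_n-C)(\bu)$, $\bu\in[0,1]^d$, has a Gaussian limit when $C$ has continuous first-order partial derivatives in a suitable sense; see Fermanian et al.~(2004) and Segers~(2012). Replacing points by functions gives the multivariate rank statistics
\begin{equation}\label{Zbar}
\bar\ZZ_n(g)=\sqrt n\int g\dd(\bar\CC_n-C),\qquad g\in\G,
\end{equation}
whose study goes back to Ruymgaart et al.~(1972), Ruymgaart~(1974) and R\"uschendorf~(1976).

Radulovi\'c, Wegkamp and Zhao~(2017) asked for which classes $\G$ the process (\ref{Zbar}) converges in $\ell^\infty(\G)$, and gave two sufficient conditions. Under the condition of Segers on $C$, a uniform bound on the Hardy--Krause variation suffices. For arbitrary $C$, it suffices that $\G$ is a bounded Donsker class with bounded, uniformly equicontinuous derivatives; this extends Van der Vaart and Wellner~(2007). Berghaus et al.~(2017) reach certain unbounded functions through weighted metrics and integration by parts.

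None of these results applies to the indicator of a triangle or a disc. Mainik~(2015) obtains the rate $n^{-1/2}$ for the sets that occur in risk aggregation and, in his Remark~3.3(b), leaves the central limit theorem open. Cl\'emen\c{c}on et al.~(2023) record that asymptotic normality of the empirical copula is open even for a single non-rectangular set. Special sets have been handled for bivariate extremes by Einmahl et al.~(2001). We also recall talks announcing work of B\"ucher, Lalancette, Segers and Volgushev on sufficient conditions for non-rectangular sets, but have not seen a written version. The difficulty is that the random deformations of even one set, caused by the estimated marginals, need not lie in a Donsker class.

We take up the following question: \emph{For which copulas is the ordinary Donsker property of $\G$ already enough?}

Since $\bar\CC_n$ lives on the rationals, the question is best posed for the empirical checkerboard copula $\CC_n^\#$. This measure spreads the mass at $\bR_i/n$ uniformly over the \emph{cell} $\prod_k((R_{ik}-1)/n,R_{ik}/n]$; see Genest et al.~(2014). Put
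\[
\Zc_n(g)=\sqrt n\int g\dd(\CC_n^\#-C).
\]
We prove that $\Zc_n$ converges over every uniformly bounded $C$-Donsker class if $C$ has a weakly differentiable density $c$ with
\[
\sum_{k=1}^d\int\sqrt{u_k(1-u_k)}\,|\partial_kc(\bu)|\dd\bu<\infty .
\]
No continuity, variation or entropy condition is placed on $\G$. The Gaussian, Student, Clayton, Gumbel and Frank copulas all qualify. Conversely, under a non-degeneracy condition that involves no smoothness, no other copula has this property. The convergence passes to $\bar\ZZ_n$ for classes that are insensitive to rounding, which settles the two problems above for these copulas.

The overall plan, to approximate rough functions by smooth ones and control the error by a general inequality, is that of H\'ajek~(1968) for univariate rank statistics. Our inequality has two ingredients. The first is an exchange of nearby ranks, in the spirit of the exchange arguments for permutation statistics (Bolthausen 1984). It shows that the ranks can be recomputed from random subsamples at little cost. The second is decoupling by random selection (de la Pe\~na and Gin\'e 1999), after which the observations outside the subsamples are conditionally independent.

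Section~2 proves the general result that transfers asymptotic equicontinuity from the observations to their ranks. Section~3 states the limit theorems, first for smooth copulas and then for Lipschitz functions, and gives applications. Section~4 contains their proofs, and the appendix proves the exchange inequality.

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$ and $\sigma(t)=\sqrt{t(1-t)}$. Distribution functions are identified with their measures, and sets with their indicators. The vectors $\bU_i=(F_1(X_{i1}),\ldots,F_d(X_{id}))$ have law $C$ and ranks $\bR_i$. Their empirical measure is $\FF_n$, and $\UU_n=\sqrt n(\FF_n-C)$ has marginal processes $\UU_{nk}(t)$, $t\in[0,1]$.

All index functions are Borel functions on $[0,1]^d$. We write $\|\cdot\|_2$ for the norm of $L_2(C)$ and $\|Z\|_\calH=\sup_{h\in\calH}|Z(h)|$. When a coordinate $k$ is singled out, a point is written $(t,\by)$, with $t$ in position $k$. The $\eps_i$ are independent random signs, independent of everything else. The letter $K$ denotes constants that do not depend on $n$. Weak convergence and outer expectations are as in Van der Vaart and Wellner~(1996), cited as VW.

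\section{A general result}

\noindent{\bf Assumption S.} $C$ has a density $c\in W^{1,1}_{\rm loc}((0,1)^d)$, and its weak derivatives $\dot c_k=\partial_kc$ satisfy
\[
\Lambda:=\sum_{k=1}^d\int\sigma(u_k)|\dot c_k(\bu)|\dd\bu<\infty .
\]

We use two standard facts (Ziemer 1989, Section~2.1): $\dot c_k=0$ almost everywhere on $\{c=0\}$, and $c$ has a version that is locally absolutely continuous on almost every line parallel to an axis. For this version, and $w_k(t)=\int|\dot c_k(t,\by)|\dd\by$,
\begin{equation}\label{tv}
\int|c(t,\by)-c(t',\by)|\dd\by\le\Big|\int_t^{t'}w_k\Big|,\qquad t,t'\in(0,1).
\end{equation}
In particular, $c(t,\cdot)$ is a probability density for every $t\in(0,1)$. For bounded $g$ we set
\[
P_kg(t)=\EE[g(\bU_1)\mid U_{1k}=t]=\int g(t,\by)c(t,\by)\dd\by,\qquad
g^\circ(\bu)=g(\bu)-\sum_{k=1}^dP_kg(u_k).
\]
Both $\CC_n^\#$ and $C$ have uniform marginals, so $\Zc_n(g)=\Zc_n(g^\circ)$.

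\begin{theorem}\label{thm:general}
Let assumption S hold. Let $\calH_n$ be classes of functions, bounded by a common constant, such that
\[
\sup_{h\in\calH_n}\int|h|\dd C\to0\qquad\text{and}\qquad\|\UU_n\|_{\calH_n}\to0\ \text{ in probability}.
\]
Then $\EE\|\Zc_n\|_{\calH_n}\to0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:general}}

We work with bounded maps $f$ into a finite-dimensional normed space and write $\|f\|_\infty=\sup\|f(\cdot)\|$. For $f$ defined on $[n]^d$, respectively on the cube, let
\[
\calR(f)=\EE\Big\|\sum_{i=1}^n\eps_if(\bR_i)\Big\|,\qquad
\calR_n(f,\mu)=\EE\Big\|\sum_{i=1}^n\eps_if(\mathbf Y_i)\Big\|,
\]
where the $\mathbf Y_i$ are i.i.d.\ with law $\mu$. If $\mu$ has mass less than one, each summand is absent with the remaining probability. By the contraction principle, such averages do not increase when the summands are multiplied by factors in $[0,1]$ that are independent of the signs. Hence $\calR_n(f,\mu)$ is monotone and subadditive in $\mu$. For an integer $A$ and a measure $\nu$ this gives
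\begin{equation}\label{dom}
\mu\le AC+\nu\quad\Longrightarrow\quad\calR_n(f,\mu)\le A\,\calR_n(f,C)+n\|f\|_\infty\,\nu([0,1]^d).
\end{equation}

Fix a coordinate $k$. Let $V_1<\cdots<V_n$ be the ordered values of $U_{1k},\ldots,U_{nk}$, and put $\ell_k(r,r')=\EE|\int_{V_r}^{V_{r'}}w_k|$. For an involution $\tau$ of $[n]$, let $e_k(\tau)=\sum_r\ell_k(r,\tau r)$, and let $f\circ\tau$ be $f$ with $\tau$ applied to its $k$th argument.

\begin{proposition}\label{exchange}
Under assumption S, every $f$ on $[n]^d$ and every involution $\tau$ satisfy
\begin{align}
|\calR(f\circ\tau)-\calR(f)|&\le2\|f\|_\infty e_k(\tau),\label{ex1}\\
\EE\Big\|\sum_{i=1}^n(f-f\circ\tau)(\bR_i)\Big\|&\le4\calR(f)+2\|f\|_\infty e_k(\tau).\label{ex2}
\end{align}
\end{proposition}
\begin{proof} See the appendix. \end{proof}

Since $\Zc_n$ takes finitely many values, we may assume that each $\calH_n$ is finite. We may also assume $|h|\le1$. Let $\phi=(h^\circ)_{h\in\calH_n}$, with the maximum norm, and let $\bar\phi(\br)$ be the average of $\phi$ over the cell of $\br\in[n]^d$. Then $\|\phi\|_\infty\le d+1$ and
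\[
\sqrt n\,\|\Zc_n\|_{\calH_n}=\Big\|\sum_i\bar\phi(\bR_i)-n\int\phi\dd C\Big\|.
\]
The summands of $\UU_n$ are $O(n^{-1/2})$, so the Hoffmann-J{\o}rgensen inequality (VW, Proposition~A.1.5) gives $\EE\|\UU_n\|_{\calH_n}\to0$. Desymmetrization, and Jensen's inequality for the terms $P_kh$, then give
\begin{equation}\label{small}
\calR_n(\phi,C)\le(d+1)\sqrt n\Big\{2\EE\|\UU_n\|_{\calH_n}+\sup_{h\in\calH_n}\int|h|\dd C\Big\}=o(\sqrt n).
\end{equation}

Fix $\delta\in(0,1/4]$. For large $n$, set $m=n-\lfloor\delta n\rfloor$ and $p=(n-m+1)/n\in[\delta,1/2]$. In this proof $K$ does not depend on $\delta$, whereas the $o(\cdot)$ terms may.

\medskip
\noindent\emph{Step 1: a kernel on the ranks.} For $r\in[n]$ and $s\in[m]$ let
\[
D(r,s)=\binom{r-1}{s-1}\binom{n-r}{m-s}\Big/\binom{n-1}{m-1},\qquad D^*(s,r)=\frac mnD(r,s).
\]
Thus $D(r,\cdot)$ is the law of the rank of $r$ relative to $m-1$ randomly chosen other elements of $[n]$. Likewise $D^*(s,\cdot)$ is the law of the $s$th smallest element of a random $m$-subset of $[n]$. The matrix $\kappa=DD^*$ is symmetric and stochastic. We claim that
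\begin{equation}\label{cost}
e_k(\kappa):=\sum_{r,r'}\kappa(r,r')\ell_k(r,r')\le2\Lambda\sqrt{\delta n}.
\end{equation}
For $0\le b\le n$, let $H,H'$ count the elements not exceeding $b$ in two independent random $m$-subsets. The $s$th smallest element of the first subset is at most $b$ exactly when $s\le H$. Therefore
\[
\sum_{r,r'}\kappa(r,r')\,|1\{r\le b\}-1\{r'\le b\}|=\frac nm\EE|H-H'|\le\frac nm\Big\{2m\,\frac bn\Big(1-\frac bn\Big)\frac{n-m}{n-1}\Big\}^{1/2}.
\]
Insert $b=\#\{r:V_r\le t\}$, which is binomial $(n,t)$. By Jensen's inequality the expectation is at most $\{2n(n-m)/m\}^{1/2}\sigma(t)$. Integrating against $w_k(t)\dd t$ proves (\ref{cost}).

\medskip
\noindent\emph{Step 2: averaging with $\kappa$.} For $B\subset[n]$, the restriction of $\kappa$ to $B\times B^c$ has row and column sums at most one. By the Birkhoff--von Neumann theorem it is a mixture of partial matchings between $B$ and $B^c$. Choosing $B$ uniformly at random, we obtain a random involution $\tau$ with $\PP(\tau r=r')=\kappa(r,r')/2$ for $r\ne r'$. If $\kappa_k$ denotes $\kappa$ acting on the $k$th argument, then $\kappa_kf=2\EE[f\circ\tau]-f$. Proposition~\ref{exchange} gives
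\[
\calR(\kappa_kf)\le3\calR(f)+2\|f\|_\infty e_k(\kappa),\qquad
\EE\Big\|\sum_i(f-\kappa_kf)(\bR_i)\Big\|\le8\calR(f)+2\|f\|_\infty e_k(\kappa).
\]
Telescoping over $k$ shows that $\tilde\phi=\kappa_1\cdots\kappa_d\bar\phi$ satisfies
\begin{equation}\label{step2}
\EE\Big\|\sum_i(\bar\phi-\tilde\phi)(\bR_i)\Big\|\le K\calR(\bar\phi)+K\sqrt{\delta n}.
\end{equation}

\medskip
\noindent\emph{Step 3: a bound for $\calR(\bar\phi)$.} Independently of the data, choose a random $(m-1)$-subset $T$ of $[n]$. Given $T$, draw $\pi(r)$ from $D^*(1+\#\{r'\in T:r'<r\},\cdot)$, independently for all $r\notin T$. Then
\begin{equation}\label{pi}
\PP(r\notin T,\ \pi(r)=x)=p\,\kappa(r,x).
\end{equation}
So the number $N_x$ of preimages of $x$ has mean $p$. Let $G_1,\ldots,G_m$ be the sizes of the gaps left by $T$. They are exchangeable and $\PP(G_1\ge j)\le p^j$. Since $\sum_sD^*(s,x)\le1$,
\[
\EE N_x(N_x-1)\le\EE\Big(\sum_sG_sD^*(s,x)\Big)^2\le\EE G_1^2\le\frac{p(1+p)}{(1-p)^2}\le6p .
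\]
The Cauchy--Schwarz inequality yields $\PP(N_x\ge1)\ge p/7$.

For each $x$ in the range of $\pi$, let $r(x)$ be its smallest preimage. This map is injective, so the arrows $x\to r(x)$ form disjoint paths and cycles. Colour the arrows with three colours so that distinct arrows of one colour share no vertex, and pick a colour at random. Let $E$ be the set of $x$ whose arrow has that colour. Let $\tau$ exchange $x$ and $r(x)$ for $x\in E$ and fix everything else. Then $\PP(x\in E)\ge p/21$ for every $x$, and $\EE e_k(\tau)\le2p\,e_k(\kappa)$ by (\ref{pi}). Moreover, $\tau r\in E$ implies $r\notin T$ and $\pi(r)=\tau r$.

Given $f$ on $[n]^d$, put $f_E(\br)=1\{r_k\in E\}f(\br)$ and $f_\pi(\br)=1\{r_k\notin T\}f(\pi(r_k),\br_{-k})$. Contraction, Jensen's inequality and (\ref{ex1}) give
\[
\frac p{21}\calR(f)\le\EE\calR(f_E)\le\EE\calR(f_E\circ\tau)+4p\|f\|_\infty e_k(\kappa)\le\EE\calR(f_\pi)+4p\|f\|_\infty e_k(\kappa).
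\]
Regard $f'(\br)=p^{-1}f_\pi(\br)$ as an element of the finite-dimensional space of functions of $(T,\pi)$, normed by $\EE\|\cdot\|$. Then $\|f'\|_\infty\le\|f\|_\infty$, because $\PP(r_k\notin T)=p$. The last display becomes
\[
\calR(f)\le21\calR(f')+84\|f\|_\infty e_k(\kappa).
\]
We apply this successively for $k=1,\ldots,d$, with independent copies $(T_k,\pi_k)$. Writing $\calI=\{i:R_{ik}\notin T_k\text{ for all }k\}$ and $\pi(\br)=(\pi_k(r_k))_k$, we obtain
\begin{equation}\label{step3}
\calR(\bar\phi)\le(21/p)^d\,\EE\Big\|\sum_{i\in\calI}\eps_i\bar\phi(\pi(\bR_i))\Big\|+K\sqrt{\delta n}.
\end{equation}

\medskip
\noindent\emph{Step 4: decoupling.} For $i\in\calI$, draw $\bW_i$ uniformly and independently from the cell of $\pi(\bR_i)$. Given the data, the index sets $\mathcal T_k=\{j:R_{jk}\in T_k\}$ are independent uniform $(m-1)$-subsets of $[n]$. Hence they are independent of the data. Condition on these sets and on the $\bU_j$ with $j\notin\calI$. The pairs $(\bU_i,\bW_i)$, $i\in\calI$, are then i.i.d.\ with density $c(\bu)q(\bu,\bx)$, where
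\begin{equation}\label{q}
q(\bu,\bx)=\prod_kq_k(u_k,x_k),\qquad q_k(u,x)=nD^*\big(1+\#\{j\in\mathcal T_k:U_{jk}<u\},\lceil nx\rceil\big).
\end{equation}
The conditional density of $\bW_i$ and its marginals are
\[
\hat c(\bx)=\int c(\bu)q(\bu,\bx)\dd\bu,\qquad J_k(x)=\int_0^1q_k(u,x)\dd u .
\]
Put $\Delta(\bx)=\hat c(\bx)-c(\bx)-c(\bx)\sum_k\{J_k(x_k)-1\}$. Lemma~\ref{density} in Section~\ref{tech} shows that
\begin{equation}\label{dens}
\lim_{A\to\infty}\limsup_{n\to\infty}\EE\int(\sqrt n|\Delta|-Ac)_+=0,\qquad
\EE\int\{\hat c-(d+2)c\}_+=o(n^{-1/2}).
\end{equation}

The second relation, with (\ref{dom}) and (\ref{small}), gives $\EE\calR_n(\phi,\hat c)=o(\sqrt n)$. By Jensen's inequality the expectation in (\ref{step3}) is at most $\EE\calR_n(\phi,\hat c)$. Thus
\begin{equation}\label{radrank}
\calR(\bar\phi)\le o(\sqrt n)+K\sqrt{\delta n}.
\end{equation}
Next, the definition of $h^\circ$ gives
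\[
\int h^\circ(\hat c-c)=\int h(\hat c-c)-\sum_k\int_0^1(P_kh)(J_k-1)=\int h\Delta .
\]
Since $\sqrt n\,|\int h\Delta|\le A\int|h|\dd C+\int(\sqrt n|\Delta|-Ac)_+$, the first relation in (\ref{dens}) yields $\EE\|\int\phi(\hat c-c)\|=o(n^{-1/2})$. Finally, by (\ref{pi}),
\[
\sum_i\tilde\phi(\bR_i)-n\int\phi\dd C=p^{-d}\,\EE\Big[\sum_{i\in\calI}\Big\{\phi(\bW_i)-\int\phi\dd C\Big\}\,\Big|\,\bU_1,\ldots,\bU_n\Big].
\]
By conditional symmetrization, the expected norm of the right side is at most
\[
p^{-d}\Big\{2\EE\calR_n(\phi,\hat c)+n\EE\Big\|\int\phi(\hat c-c)\Big\|\Big\}=o(\sqrt n).
\]
Together with (\ref{step2}) and (\ref{radrank}), this proves $\limsup_n\EE\|\Zc_n\|_{\calH_n}\le K\sqrt\delta$. Now let $\delta\downarrow0$. \qed

\section{Empirical copula processes indexed by functions}

\subsection{Smooth copula functions}

Let $\xi_{k,t}(\bx)=(1\{x_k\le t\}-t)/\sigma(t)$, a centered function with $\|\xi_{k,t}\|_2=1$. For bounded $g$ define
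\begin{equation}\label{psi}
\chi_g(\bx)=\sum_{k=1}^d\int g(\bu)\,\sigma(u_k)\dot c_k(\bu)\,\xi_{k,u_k}(\bx)\dd\bu,\qquad\psi_g=g^\circ-\chi_g .
\end{equation}
Under assumption S, Minkowski's inequality gives $\|\chi_g\|_2\le\Lambda\|g\|_\infty$. For smooth $g$, the function $\psi_g$ is the usual influence function of a rank statistic, with the derivatives moved from $g$ to $c$.

To treat $\bar\ZZ_n$ we need the rounded functions $g^{[n]}(\bu)=g(\lceil nu_1\rceil/n,\ldots,\lceil nu_d\rceil/n)$. The next assumption concerns only the i.i.d.\ sample.

\medskip
\noindent{\bf Assumption R.} $\sup_{g\in\G}\big|n^{-1/2}\sum_{i=1}^n(g^{[n]}-g)(\bU_i)\big|\to0$ in probability.

\begin{theorem}\label{thm:main}
Let assumption S hold and let $\G$ be a uniformly bounded $C$-Donsker class. Then
\[
\sup_{g\in\G}|\Zc_n(g)-\UU_n(\psi_g)|\to0\quad\text{in probability},
\]
and $\Zc_n$ converges weakly in $\ell^\infty(\G)$ to a tight centered Gaussian process with covariance ${\rm Cov}(\psi_g(\bU_1),\psi_{g'}(\bU_1))$. If assumption R holds as well, both statements hold for $\bar\ZZ_n$.
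\end{theorem}
\begin{proof} See Section~\ref{pf:main}. \end{proof}

For the converse we exclude copulas whose marginal indicators are almost linearly dependent.

\medskip
\noindent{\bf Assumption N.} There is $\lambda>0$ such that $\|\sum_ka_k\xi_{k,u_k}\|_2\ge\lambda\|\mathbf a\|$ for all $\bu\in(0,1)^d$ and $\mathbf a\in\RR^d$.

\begin{theorem}\label{thm:iff}
Let $C$ be any copula satisfying assumption N. The following are equivalent.
\begin{itemize}
\item[(i)] For every uniformly bounded $C$-Donsker class $\G$, the process $\Zc_n$ converges weakly to a tight limit in $\ell^\infty(\G)$.
\item[(ii)] $C$ satisfies assumption S.
\end{itemize}
\end{theorem}
\begin{proof} See Section~\ref{pf:iff}. \end{proof}

Two consequences of the positive results are stated directly in terms of the ranks. Both are proved in Section~\ref{pf:cor}.

\begin{cor}\label{cor:single}
Let assumption S hold. Let $a_n:[n]^d\to\RR$ be uniformly bounded, and suppose that $g_n(\bu)=a_n(\lceil nu_1\rceil,\ldots,\lceil nu_d\rceil)$ converges in $C$-measure to a bounded function $g$. Then $n^{-1/2}\sum_i\{a_n(\bR_i)-\int g_n\dd C\}$ converges in law to $N(0,\Var\psi_g(\bU_1))$.
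\end{cor}

\begin{cor}\label{cor:vc}
Let assumption S hold. Let $\G$ be a uniformly bounded, pointwise measurable VC-subgraph class. Suppose that the total variation of $g\in\G$ along lines parallel to the axes is bounded, uniformly over $g$ and the lines. Then assumption R holds, and $\bar\ZZ_n$ converges weakly in $\ell^\infty(\G)$ to the limit in Theorem~\ref{thm:main}.
\end{cor}

\subsection*{Discussion of the conditions of Theorems \ref{thm:main} and \ref{thm:iff}}

\begin{itemize}
\item Assumption S holds for every Lipschitz density, in particular for the Frank copulas. By H\"older's inequality it also holds for a continuously differentiable density on $(0,1)^d$ with
\[
u_k(1-u_k)|\dot c_k(\bu)|\le Kc(\bu)\Big\{1+\sum_j|\log\sigma(u_j)|\Big\},\qquad k=1,\ldots,d,
\]
because $1/\sigma\in L_r[0,1]$ for $r<2$. Differentiating $\log c$ verifies this bound for the nonsingular Gaussian and Student copulas, the Clayton copulas with positive parameter, and the Gumbel copulas.

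\item Assumption S is stronger than the condition of Segers~(2012), so Theorem~\ref{thm:main} does not contain the Hardy--Krause theorem of Radulovi\'c et al.~(2017). Theorem~\ref{thm:iff} shows that this is unavoidable. Take $c(\bu)=1+a(u_1)a(u_2)$, with $a$ continuous, nowhere differentiable, of mean zero and bounded by $1/2$. This copula is continuously differentiable and satisfies N, but it fails (i).

\item For $d=2$, assumption N says that the correlation of $1\{U_{11}\le u_1\}$ and $1\{U_{12}\le u_2\}$ stays away from $\pm1$. In any dimension it holds if $C$ dominates a positive multiple of the independence copula $\Pi$. Thus an arbitrary $C$ satisfies S if and only if $(C+\Pi)/2$ has property (i). We do not determine which copulas violating N have property (i) themselves.

\item Some condition like R is needed for $\bar\ZZ_n$. If $C$ has a density and $g$ is the indicator of $\mathbb Q^d$, then $\bar\ZZ_n(g)=\sqrt n$.

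\item Under S, let $\G$ be uniformly bounded and $\G^\circ=\{g^\circ:g\in\G\}$. Then
\[
\G^\circ\text{ is Donsker}\ \Longrightarrow\ \Zc_n\text{ has a tight weak limit in }\ell^\infty(\G)\ \Longrightarrow\ \G^\circ\text{ is pregaussian}.
\]
The first implication is Theorem~\ref{thm:main} applied to $\G^\circ$. For the second, Theorem~\ref{thm:main} applied to finite classes identifies the limit, so $\{\psi_g\}$ is pregaussian. So is $\{\chi_g\}$: its Gaussian process is $\int g(\bu)\sum_k\dot c_k(\bu)\alpha_k(u_k)\dd\bu$, with Brownian bridges $\alpha_k$, and the sum is a random element of $L_1([0,1]^d)$. The first implication cannot be reversed, since $\Zc_n$ vanishes on the non-Donsker class of all finite sets. We do not give an exact characterization of the classes, and we do not treat unbounded functions or dependent observations.
\end{itemize}

\subsection{Smooth index functions}

Here $C$ is an arbitrary copula, and $C^s$ is its singular part with respect to Lebesgue measure.

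\begin{theorem}\label{thm:lip}
Assume that
\begin{itemize}
\item[-] $\G$ is a uniformly bounded $C$-Donsker class with a common Lipschitz constant;
\item[-] at $C^s$-almost every $\bu$, all $g\in\G$ are differentiable and, as $\bz\to0$,
\[
\sup_{g\in\G}|g(\bu+\bz)-g(\bu)-\nabla g(\bu)\cdot\bz|=o(\|\bz\|).
\]
\end{itemize}
Then, with $\dot g_k=\partial_kg$ and uniformly in $g\in\G$,
\begin{equation}\label{lin}
\bar\ZZ_n(g)=\UU_n(g)+\sum_{k=1}^d\int\dot g_k(\bu)\UU_{nk}(u_k)\dd C(\bu)+o_p(1),
\end{equation}
and $\bar\ZZ_n$ converges weakly in $\ell^\infty(\G)$ to a tight centered Gaussian process.
\end{theorem}
\begin{proof} See Section~\ref{pf:lip}. \end{proof}

Uniformly equicontinuous derivatives imply the second condition at every point. Hence Theorem~\ref{thm:lip} contains the theorem of Radulovi\'c et al.~(2017) on smooth index functions. When $C$ has a density, however irregular, the second condition is void.

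\subsection{Some applications}

\begin{itemize}
\item[]{\bf Non-rectangular sets.} Under S, the variable $\sqrt n(\CC_n^\#-C)(A)$ is asymptotically normal for every Borel set $A$. A convex set meets each line in an interval, so Corollary~\ref{cor:vc} applies to $\bar\CC_n$ on any single convex Borel set. It also applies uniformly over all closed half-spaces or all closed balls. This gives the null limits of the corresponding Kolmogorov--Smirnov statistics.

\item[]{\bf Risk aggregation.} For quantile functions $Q_1,\ldots,Q_d$, consider $A_t=\{\bu\in(0,1]^d:\sum_kQ_k(u_k)\le t\}$, $t\in\RR$. These sets are nested, so they form a VC class, and they meet lines parallel to the axes in intervals. By Corollary~\ref{cor:vc}, the process $\sqrt n(\bar\CC_n-C)(A_t)$ has a Gaussian limit in $\ell^\infty(\RR)$. For copulas satisfying S, this answers the question in Mainik~(2015, Remark~3.3(b)), with no condition on the $Q_k$.
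\end{itemize}

\section{Proofs of the results in Section 3}

\subsection{Finite approximations}

Let $\G$ be a uniformly bounded $C$-Donsker class. It is totally bounded in $L_2(C)$, and $\UU_n$ is asymptotically equicontinuous in mean (VW, Section~2.3.3). So for every $\eta>0$ there is a map $g\mapsto g'$ from $\G$ into a finite subset of $\G$ such that $\calH=\{g-g':g\in\G\}$ satisfies
\begin{equation}\label{net}
\sup_{h\in\calH}\|h\|_2+\limsup_{n\to\infty}\EE\|\UU_n\|_\calH\le\eta .
\end{equation}
By density in $L_2(C)$, we may instead take the finitely many $g'$ in $C_c^\infty((0,1)^d)$, with the same uniform bound as $\G$.

\subsection{Proof of Theorem \ref{thm:lip}}\label{pf:lip}

For $\beta(\bu)=(\beta_k(u_k))_k$ let $D_n^\beta g(\bu)=\sqrt n\{g(\bu+\beta(\bu)/\sqrt n)-g(\bu)\}$. With $\beta_k=\UU_{nk}$ we have $\bar\ZZ_n(g)=\UU_n(g)+\int D_n^\beta g\dd\FF_n$. Both $D_n^\beta g$ and $\int\nabla g\cdot\beta\dd C$ are Lipschitz in $\beta$ for the supremum norm, uniformly in $g$ and $n$.

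The $\UU_{nk}$ converge to Brownian bridges. Thus, for every $\eta>0$ and large $n$, with probability at least $1-\eta$ they lie within $\eta$ of a fixed finite subset of $C_c^\infty(0,1)$. It therefore suffices to fix $\beta_k\in C_c^\infty(0,1)$, write $D_n=D_n^\beta$, and prove
\begin{equation}\label{goal}
\sup_{g\in\G}\Big|\int D_ng\dd\FF_n-\int\nabla g\cdot\beta\dd C\Big|\to0\quad\text{in probability}.
\end{equation}
The functions $D_ng$ are uniformly bounded. We split both integrals along a Lebesgue null set $N$ that carries $C^s$.

On $N$, we have $\sup_g|D_ng-\nabla g\cdot\beta|\to0$ almost everywhere for $C^s$. So $\sup_g\sup_{n\ge n_0}|D_ng-D_{n_0}g|$ has an arbitrarily small $C^s$-integral when $n_0$ is large. By the Arzel\`a--Ascoli theorem, $\{1_ND_{n_0}g\}$ is totally bounded in the supremum norm, and hence obeys the uniform law of large numbers. This proves the part of (\ref{goal}) on $N$.

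Off $N$, let $c$ be the density of $C-C^s$. For small $t$, the map $\Psi_t(\bu)=\bu+t\beta(\bu)$ is a diffeomorphism of the cube. Let $c_t$ be the density of the image of $C-C^s$ under $\Psi_t$. Approximating $c$ by continuous functions shows that $\int|c_t-c|\to0$ as $t\to0$. By Rademacher's theorem and a change of variables,
\[
\int(D_ng)\,c=\int_0^1\!\!\int\nabla g(\bx)\cdot\beta(\Psi_{\theta/\sqrt n}^{-1}(\bx))\,c_{\theta/\sqrt n}(\bx)\dd\bx\dd\theta\ \longrightarrow\ \int(\nabla g\cdot\beta)\,c,
\]
uniformly in $g$.

It remains to show that $\sup_g|\int_{N^c}D_ng\dd(\FF_n-C)|\to0$ in probability. This is clear for finitely many functions, so we may replace $\G$ by the class $\calH$ of (\ref{net}), formed with $g'\in\G$. Put $t=n^{-1/2}$ and $E_n=\{\bu\notin N:c_t(\Psi_t\bu)\le2c(\Psi_t\bu)\}$. Then $C(N^c\setminus E_n)\le2\int|c_t-c|\to0$. The image under $\Psi_t$ of the restriction of $C$ to $E_n$ is at most $2C$. By symmetrization and (\ref{dom}),
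\[
\EE\sup_{h\in\calH}\Big|\int_{N^c}D_nh\dd(\FF_n-C)\Big|\le\frac6{\sqrt n}\,\EE\sup_{h\in\calH}\Big|\sum_i\eps_ih(\bU_i)\Big|+o(1)\le12\eta+o(1).
\]
This proves (\ref{goal}) and (\ref{lin}). The leading terms in (\ref{lin}) are a continuous linear image of $(\UU_n,\UU_{n1},\ldots,\UU_{nd})$, which converges jointly to a tight Gaussian limit. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

First let $g\in C_c^\infty((0,1)^d)$. For this paragraph we need only $c\in W^{1,1}_{\rm loc}$. The function $P_kg$ is absolutely continuous with compact support, and $(P_kg)'(t)=\int(\dot g_kc+g\dot c_k)(t,\by)\dd\by$. Integration by parts gives
\[
\int\dot g_k(\bu)\UU_{nk}(u_k)\dd C(\bu)=-\int P_kg\dd\UU_{nk}-\int g(\bu)\dot c_k(\bu)\UU_{nk}(u_k)\dd\bu .
\]
Since $\Zc_n(g)-\bar\ZZ_n(g)=O(n^{-1/2})$, the expansion (\ref{lin}) becomes
\begin{equation}\label{smooth}
\Zc_n(g)=\UU_n(\psi_g)+o_p(1).
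\end{equation}

Now let $\G$ be as in the theorem, and assume $|g|\le1$. Let $\calH^{(j)}$ satisfy (\ref{net}) with $\eta=1/j$ and smooth $g'$. Jensen's inequality gives $\EE\sup_{h\in\calH^{(j)}}|\UU_n(h^\circ)|\le(d+1)\EE\|\UU_n\|_{\calH^{(j)}}$. Also $\EE\UU_{nk}(t)^2=\sigma(t)^2$. Splitting $\sigma|\dot c_k|$ at the level $Ac$ and using the Cauchy--Schwarz inequality, we get
\[
\EE\sup_{h\in\calH^{(j)}}|\UU_n(\chi_h)|\le\frac{dA}j+2\sum_k\int\{\sigma(u_k)|\dot c_k(\bu)|-Ac(\bu)\}_+\dd\bu .
\]
The integrals tend to zero as $A\to\infty$, because $\dot c_k=0$ almost everywhere on $\{c=0\}$. Hence
\begin{equation}\label{tight}
\lim_{j\to\infty}\limsup_{n\to\infty}\EE\sup_{h\in\calH^{(j)}}|\UU_n(\psi_h)|=0 .
\end{equation}
The map $g\mapsto\psi_g$ is linear. So (\ref{tight}) and the finite-dimensional central limit theorem show that $\{\UU_n(\psi_g):g\in\G\}$ converges to the stated limit (VW, Theorems~1.5.4 and 1.5.6).

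Choose $j_n\to\infty$ so slowly that, with $\calH_n=\calH^{(j_n)}$, both $\|\UU_n\|_{\calH_n}$ and $\sup_{h\in\calH_n}|\UU_n(\psi_h)|$ tend to zero in probability, and (\ref{smooth}) holds uniformly over the finitely many corresponding $g'$. Theorem~\ref{thm:general} gives $\|\Zc_n\|_{\calH_n}\to0$ in probability. Writing $g=g'+(g-g')$ proves the assertions on $\Zc_n$.

Finally, assume R and let $\calH_n=\{g^{[n]}-g:g\in\G\}$. For any $h_n\in\calH_n$, we have $n^{-1/2}\sum_ih_n(\bU_i)\to0$ in probability. Lindeberg's theorem forces $\Var h_n(\bU_1)\to0$, and then $\sqrt n\int h_n\dd C\to0$. As the $h_n$ are arbitrary, both limits are uniform over $\calH_n$, and Theorem~\ref{thm:general} applies. The identity
\[
\bar\ZZ_n(g)-\Zc_n(g)=\Zc_n(g^{[n]}-g)+\sqrt n\int(g^{[n]}-g)\dd C
\]
completes the proof. \qed

\subsection{Proofs of Corollaries \ref{cor:single} and \ref{cor:vc}}\label{pf:cor}

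The statistic in Corollary~\ref{cor:single} equals $\Zc_n(g_n)$. Apply Theorem~\ref{thm:general} to $\{g_n-g\}$ and Theorem~\ref{thm:main} to $\{g\}$.

For Corollary~\ref{cor:vc}, let $\gamma\le1/4$. Absolute continuity on lines gives
\[
\int\sup_{\gamma\le t\le1-\gamma}c(t,\by)\dd\by\le2+\Lambda/\sigma(\gamma).
\]
A function $f$ on $[0,1]$ of total variation $v$ satisfies $\int_0^1|f(\lceil nt\rceil/n)-f(t)|\dd t\le v/n$. Rounding one coordinate at a time and taking $\gamma=n^{-2/3}$, we find
\[
\sup_{g\in\G}\int|g^{[n]}-g|\dd C\le K(\gamma+n^{-1}\gamma^{-1/2})=O(n^{-2/3}).
\]
The classes $\calH_n=\{g^{[n]}-g\}$ have polynomial covering numbers, uniformly in $n$ and in the underlying measure. For such bounded classes, of $L_2$-radius at most $\eta<1/2$, Van der Vaart and Wellner~(2011, Theorem~2.1) give
\[
\EE\|\UU_n\|_{\calH_n}\le K\big\{\eta\sqrt{\log(1/\eta)}+n^{-1/2}\log(1/\eta)\big\}.
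\]
Taking $\eta=Kn^{-1/3}$ proves R. The class $\G$ is Donsker (VW, Theorem~2.6.8), so Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem \ref{thm:iff}}\label{pf:iff}

Theorem~\ref{thm:main} shows that (ii) implies (i). Assume (i). If $\Leb(A)=0$, then $\Zc_n(A)=-\sqrt n\,C(A)$. Hence $C$ has a density $c$.

We use (i) in the following form. Let $g_1,g_2,\ldots$ be nonzero functions that live on disjoint sets, with $|g_l|\le1$ and $\sum_l\|g_l\|_2<\infty$. The class $\G=\{\sum_l\theta_lg_l:\theta_l=\pm1\}$ is Donsker, because $\EE\sum_{l>L}|\UU_n(g_l)|\le\sum_{l>L}\|g_l\|_2$. The space $\ell^1$ embeds isometrically in $\ell^\infty(\G)$, and $\Zc_n$ takes values in its closed image. Therefore
\begin{equation}\label{l1}
(\Zc_n(g_l))_{l\ge1}\ \text{ converges weakly in }\ell^1 .
\end{equation}

\medskip
\noindent\emph{Step 1: small sets.} We claim that
\begin{equation}\label{sets}
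n_l\to\infty\ \text{ and }\ \Leb(A_l)\to0\quad\Longrightarrow\quad\Zc_{n_l}(A_l)\to0\ \text{ in probability}.
\end{equation}
Otherwise, along a subsequence, $\PP(|\Zc_{n_l}(A_l)|>2\eta)>\eta$ for some $\eta>0$. We have $|\Zc_n(A)|\le\sqrt n\{n^{d-1}\Leb(A)+C(A)\}$ and $C(A_l)\to0$. Passing to a further subsequence, we may assume that $C(A_l)\le4^{-l}$ and that $|\Zc_{n_l}(A)|\le\eta$ for all $A\subset\bigcup_{l'>l}A_{l'}$. The sets $A_l'=A_l\setminus\bigcup_{l'>l}A_{l'}$ are disjoint, and $\PP(|\Zc_{n_l}(A_l')|>\eta)>\eta$ for every $l$. This contradicts the uniform tightness in $\ell^1$ that follows from (\ref{l1}) with $g_l=1_{A_l'}$.

\medskip
\noindent\emph{Step 2: weak differentiability.} Fix $\bx\in(0,1)^d$. Let $\mathcal V\subset\{0,1\}^d$ be the set of values that $(1\{U_{1k}\le x_k\})_k$ takes with positive probability. By assumption N, the differences $e=v-v'$, with $v,v'\in\mathcal V$, span $\RR^d$. Put
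\[
O_v=\{\bu:\ u_k<x_k-4\rho\text{ if }v_k=1,\quad u_k>x_k+4\rho\text{ if }v_k=0\}.
\]
Choose $\rho>0$ so that $C(O_v)>0$ for all $v\in\mathcal V$ and the cube with center $\bx$ and half-side $4\rho$ lies in $(0,1)^d$. Let $Q$ be the open cube with center $\bx$ and half-side $\rho$.

Let $n=j^2$. Form the $v$-sample from $\bU_1,\ldots,\bU_{n-j}$ and $j$ further independent points with law $C(\cdot\mid O_v)$. Denote its process by $\Zc_{n,v}$. Let $b=C(O_v)$, and let $M$ count the sample points in $O_v$. In random order, the $v$-sample has density
\[
\frac{\binom Mj}{\binom njb^j}\le\exp\Big\{\frac{j(M-nb)}{nb}\Big\}
\]
with respect to $C^{\otimes n}$. By Hoeffding's lemma, the second moment of this density is at most $\exp\{1/(2b^2)\}$. Hence (\ref{sets}) also holds for $\Zc_{n,v}$.

With probability tending to one, in both the $v$-sample and the $v'$-sample, every cell lies within distance $\rho$ of its observation in the maximum norm. On this event, for $A\subset Q$ and $j>1/\rho$, only observations within $3\rho$ of $\bx$ contribute to the mass of $A$ or of $A+e/j$. These observations belong to both samples, and their two rank vectors differ by exactly $je$. Their cells thus differ by the translation $e/j$. The mass of $A+e/j$ in the $v$-sample therefore equals the mass of $A$ in the $v'$-sample, that is,
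\[
\int_Aj\{c(\bu+e/j)-c(\bu)\}\dd\bu=\Zc_{n,v'}(A)-\Zc_{n,v}(A+e/j).
\]
By (\ref{sets}), the left side tends to zero whenever $j\to\infty$ and $\Leb(A)\to0$. So the difference quotients are uniformly integrable on $Q$. By the Dunford--Pettis theorem, a subsequence converges weakly in $L_1(Q)$. Its limit is the weak derivative of $c$ in the direction $e$. These directions span $\RR^d$ and $\bx$ is arbitrary, so $c\in W^{1,1}_{\rm loc}((0,1)^d)$.

\medskip
\noindent\emph{Step 3: integrability.} Let $\eta=(\lambda/4d)^2$. The points $t_l=1/(1+e^{-\eta l})$, $l\in\ZZ$, cut $(0,1)^d$ into open boxes $Q$. The box with index $\mathbf l\in\ZZ^d$ has $C(Q)\le Ke^{-\eta\max_k|l_k|}$, so $\sum_Q\sqrt{C(Q)}<\infty$. For $t\le t'$, the inner product of $\xi_{k,t}$ and $\xi_{k,t'}$ is $\{t(1-t')/((1-t)t')\}^{1/2}$. Hence $\|\xi_{k,t}-\xi_{k,t'}\|_2^2\le\eta$ for $t,t'\in[t_l,t_{l+1}]$.

Let $m_Q=\max_k\int_Q\sigma(u_k)|\dot c_k|$, and discard the boxes with $m_Q=0$. Choose $g_Q\in C_c^\infty(Q)$ with $|g_Q|\le1$ such that the numbers $a_k=\int g_Q\,\sigma(u_k)\dot c_k$ satisfy $\max_k|a_k|\ge m_Q/2$. For any $\bx\in Q$, assumption N gives
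\[
\|\chi_{g_Q}\|_2\ge\Big\|\sum_ka_k\xi_{k,x_k}\Big\|_2-d\sqrt\eta\,m_Q\ge\frac{\lambda m_Q}4 .
\]
Since $\|g_Q^\circ\|_2\le(d+1)\sqrt{C(Q)}$, the standard deviation of $\psi_{g_Q}(\bU_1)$ is at least $\lambda m_Q/4-(d+1)\sqrt{C(Q)}$. By (\ref{l1}) and (\ref{smooth}), a centered Gaussian sequence with these standard deviations lies in $\ell^1$ almost surely. By Fernique's theorem its norm has finite mean, so the standard deviations are summable. We conclude that $\Lambda\le d\sum_Qm_Q<\infty$. \qed

\subsection{Technical results}\label{tech}

We keep the notation of Step 4 in the proof of Theorem~\ref{thm:general}. Here $\delta$ is fixed, and the constants may depend on it.

\begin{lemma}\label{marginal}
For each $k$, all large $n$ and all $t\in(0,1)$,
\begin{align}
\EE\iint q_k(u,x)\,|1\{u\le t\}-1\{x\le t\}|\dd u\dd x&\le2\sigma(t)/\sqrt n,\label{m1}\\
\EE\iint q_k(u,x)(u-x)^2\dd u\dd x&\le K/n,\label{m2}\\
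\EE\int|J_k(x)-1|^3\dd x&\le Kn^{-3/4}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Let $z_1<\cdots<z_m$ be uniform order statistics, and let $a_1<\cdots<a_m$ be a random $m$-subset of $[n]$. Let $\zeta$ be uniform on $(0,1)$ and $s$ uniform on $[m]$, with all four objects independent. By (\ref{q}), $\EE q_k$ is the density of $(z_s,(a_s-\zeta)/n)$.

By monotonicity in $s$, the left side of (\ref{m1}) equals $m^{-1}\EE|B-H|$, where $B=\#\{s:z_s\le t\}$ and $H=\#\{s:a_s-\zeta\le nt\}$. These variables are independent with mean $mt$, and $\Var B=m\sigma(t)^2$. Both $H$ and $m-H$ are sums of pairwise negatively correlated indicators, indexed by $[n]$. Hence $\Var H\le m\min(t,1-t)\le2m\sigma(t)^2$. As $m\ge3n/4$, (\ref{m1}) follows.

Given $s$, the means of $z_s$ and $a_s/n$ are $s/(m+1)$ and $s(n+1)/\{n(m+1)\}$. Their variances are at most $1/m$ and $(n+1)(n-m)/\{4n^2(m+2)\}$. This gives (\ref{m2}).

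For (\ref{m3}), let $r=\lceil nx\rceil$ and $b_s=D(r,s)-1/m$, so that $\sum_sb_s=0$. Then $J_k(x)-1=\sum_sb_sm\gamma_s$, where $\gamma_1,\ldots,\gamma_m$ are the spacings of the $U_{jk}$, $j\in\mathcal T_k$. Represent $\gamma_s=\omega_s/\sum_l\omega_l$ with independent standard exponential $\omega_s$. Then $m\gamma_s=\EE[\omega_s\mid\gamma]$, and Jensen's inequality gives
\[
\EE(J_k(x)-1)^4\le\EE\Big\{\sum_sb_s(\omega_s-1)\Big\}^4\le9\Big(\sum_sb_s^2\Big)^2\le9\max_sD(r,s)^2 .
\]
Up to a shift, $D(r,\cdot)$ is hypergeometric with variance
\[
v=(m-1)\frac{(r-1)(n-r)}{(n-1)^2}\,\frac{n-m}{n-2}\ge K^{-1}\min(r-1,n-r).
\]
A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov 1982). Its characteristic function is therefore bounded in modulus by $\exp\{-2v\sin^2(\theta/2)\}$. Fourier inversion gives $\max_sD(r,s)\le K(1+v)^{-1/2}$. Hence $\EE|J_k(x)-1|^3\le K\min(r,n+1-r)^{-3/4}$, and averaging over $r$ proves (\ref{m3}).
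\end{proof}

\begin{lemma}\label{density}
Under assumption S, both relations in (\ref{dens}) hold.
\end{lemma}

\begin{proof}
Call a sequence of random functions $\Gamma_n\ge0$ \emph{tame} if $\lim_{A\to\infty}\limsup_n\EE\int(\Gamma_n-Ac)_+=0$. Tameness is preserved by finite sums and constant multiples, and it holds if $\EE\int\Gamma_n\to0$. We must show that $\sqrt n|\Delta|$ is tame. Let $\Omega=\{\bx:J_k(x_k)\le2\text{ for all }k\}$.

Off $\Omega$, we have $|J_k-1|>1$ for some $k$. The marginals of $\hat c$ are the $J_k$, and those of $c$ are uniform. Therefore
\[
\int_{\Omega^c}|\Delta|\le\sum_k\int J_k1\{J_k>2\}+\int_{\Omega^c}c\,\Big(1+\sum_k|J_k-1|\Big)\le K\sum_k\int|J_k-1|^3 .
\]
By (\ref{m3}), $\sqrt n|\Delta|1_{\Omega^c}$ is tame.

On $\Omega$, we have $|J_k-1|\le1$ for all $k$, and so
\[
|\Delta|\le\Big|\hat c-c\prod_kJ_k\Big|+Kc\sum_k(J_k-1)^2 .
\]
The sequence $\sqrt n\,c\,(J_k-1)^2$ is tame by (\ref{m3}), since $\{\sqrt n(J_k-1)^2-A\}_+\le A^{-1/2}n^{3/4}|J_k-1|^3$. For the first term, changing one coordinate at a time gives, for almost every $\bx$,
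\[
\Big|\hat c(\bx)-c(\bx)\prod_kJ_k(x_k)\Big|\le\int|c(\bu)-c(\bx)|\,q(\bu,\bx)\dd\bu\le\sum_kL_k|\dot c_k|(\bx),
\]
where, for $f\ge0$,
\[
L_kf(\bx)=\int q(\bu,\bx)\Big|\int_{u_k}^{x_k}f(x_1,\ldots,x_{k-1},t,u_{k+1},\ldots,u_d)\dd t\Big|\dd\bu .
\]
To bound $\int_\Omega L_kf$, integrate first over $u_j$ for $j<k$, which gives factors $J_j(x_j)\le2$. Then drop the restriction to $\Omega$ and integrate over $x_j$ for $j>k$, which gives factors equal to one. By (\ref{m1}),
\begin{equation}\label{Lk}
\sqrt n\,\EE\int_\Omega L_kf\le2^d\int\sigma(u_k)f(\bu)\dd\bu .
\end{equation}

Fix $\eta>0$. Truncate $|\dot c_k|$ and approximate it in $L_2([0,1]^d)$. Since $\dot c_k=0$ almost everywhere on $\{c=0\}$, this gives a Lipschitz function $f\ge0$ and a number $a>0$ with
\[
\int\sigma(u_k)\big||\dot c_k|-f\big|\le\eta,\qquad\int_{\{c\le a\}}f^2\le\eta^2 .
\]
Let $M_l(\bx)=\int q(\bu,\bx)\|\bu-\bx\|^l\dd\bu$. By (\ref{m2}), $\EE\int M_2\le K/n$. By the Cauchy--Schwarz inequality, $M_1^2\le2^dM_2$ on $\Omega$. Moreover,
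\[
L_k|\dot c_k|\le fM_1+{\rm Lip}(f)M_2+L_k\big||\dot c_k|-f\big| ,
\]
and
\[
\EE\int_\Omega(\sqrt nfM_1-Ac)_+\le\EE\int_{\Omega\cap\{c\le a\}}\sqrt nfM_1+\frac{\|f\|_\infty^2}{Aa}\,\EE\int_\Omega nM_1^2\le K\eta+\frac{K\|f\|_\infty^2}{Aa}.
\]
Combining these bounds with (\ref{Lk}), we obtain
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\EE\int_\Omega(\sqrt nL_k|\dot c_k|-Ac)_+\le K\eta,
\]
with $K$ independent of $\eta$. Thus $\sqrt n1_\Omega L_k|\dot c_k|$ is tame, which proves the first relation in (\ref{dens}).

For the second, note that $\hat c-(d+2)c=\Delta-c+c\sum_k(J_k-2)$. For $n\ge A^2$ it follows that
\[
\sqrt n\{\hat c-(d+2)c\}_+\le(\sqrt n|\Delta|-Ac)_++\sqrt n\,c\sum_k|J_k-1|^3 .
\]
Integrate, apply the first relation and (\ref{m3}), and let $A\to\infty$.
\end{proof}

\appendix
\section{The exchange inequality}

\begin{proof}[Proof of Proposition \ref{exchange}]
Let $Y_r$ consist of the other $d-1$ coordinates of the observation whose $k$th coordinate is $V_r$. Given $V=(V_1,\ldots,V_n)$, the $Y_r$ are independent with densities $c(V_r,\cdot)$ (Bhattacharya 1974). Let $\rho_r$ be the vector of coordinatewise ranks of $Y_r$ among $Y_1,\ldots,Y_n$. Up to order, the rank vectors $\bR_i$ are the points $(r,\rho_r)$. Permuting the $Y_r$ permutes the $\rho_r$ in the same way.

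For a transposition $\{r,r'\}$ of $\tau$, the pair $(Y_r,Y_{r'})$ has conditional density $\varphi(y,y')=c(V_r,y)c(V_{r'},y')$. Using independent coin tosses, declare the pair \emph{free} with probability
\[
\min\{\varphi(Y_r,Y_{r'}),\varphi(Y_{r'},Y_r)\}\big/\varphi(Y_r,Y_{r'}).
\]
Given $V$, it fails to be free with probability
\[
\frac12\iint|\varphi(y,y')-\varphi(y',y)|\dd y\dd y'\le\int|c(V_r,y)-c(V_{r'},y)|\dd y\le\Big|\int_{V_r}^{V_{r'}}w_k\Big|,
\]
by (\ref{tv}). Let $\tau'$ be the product of the free transpositions. Then
\begin{equation}\label{bad}
\EE\,\#\{r:\tau'r\ne\tau r\}\le e_k(\tau).
\end{equation}

Condition on $V$ and $\tau'$. The pairs $(Y_r,Y_{r'})$, and the $Y_r$ at the fixed points of $\tau$, remain independent. Each free pair now has a symmetric density. Hence the conditional law of $(\rho_r)_r$ is invariant under the exchange of any collection of free pairs. In particular,
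\[
\EE\Big\|\sum_r\eps_rf(r,\rho_{\tau'r})\Big\|=\calR(f).
\]
On the other hand, $\calR(f\circ\tau)=\EE\|\sum_r\eps_rf(r,\rho_{\tau r})\|$. With (\ref{bad}), this proves (\ref{ex1}).

By (\ref{bad}), replacing $\tau$ by $\tau'$ on the left side of (\ref{ex2}) costs at most $2\|f\|_\infty e_k(\tau)$. The resulting sum is
\[
\sum_{\{r,r'\}\text{ free}}\big\{f(r,\rho_r)+f(r',\rho_{r'})-f(r,\rho_{r'})-f(r',\rho_r)\big\}.
\]
Exchanging one free pair changes the sign of its own term and leaves the other terms unchanged. So we may multiply the terms by independent random signs without changing the law of the sum. The signed sum splits into four. Each is distributed as a partial sum of $\sum_r\eps_rf(r,\rho_r)$ or of $\sum_r\eps_rf(r,\rho_{\tau'r})$. By contraction, each has expected norm at most $\calR(f)$. This proves (\ref{ex2}).
\end{proof}

\end{document}
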